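\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\coker}{\operatorname{coker}}

\title[Cyclic covers determine Alexander polynomials]
{The homology groups of finitely many cyclic covers determine the Alexander polynomial of a knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the reductions modulo primes of a finite set of algebraic numbers. As an application, we prove that the Alexander polynomials of knots of genus at most $g$ are determined by the first homology groups of the $n$-fold cyclic branched covers with $n\le C_\varepsilon g^{4+\varepsilon}$. No assumption on the roots is needed. We also describe exactly which part of the rational Alexander module is determined by the homology groups of all the cyclic covers.
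\end{abstract}

\tableofcontents

\section{Introduction}

The groups $H_1(M_n(K))$ of the $n$-fold cyclic branched covers of a knot $K$ are among the oldest tools for telling knots apart. They can be read off from a small family of finite quotients of the knot group, namely the abelian-by-cyclic ones (Lemma \ref{quotients}). In this article we prove that finitely many of these groups, regarded merely as abelian groups, already determine the Alexander polynomial $\Delta_K(t)$.

We begin with the earlier results. If $\Delta_K$ vanishes at no root of unity, then all the groups $H_1(M_n(K))$ are finite, and Fried \cite{Fr} showed that the infinite sequence of their orders determines $\Delta_K$. Boileau and Friedl \cite{BF} deduced that, for such knots, $\Delta_K$ depends only on the profinite completion of the knot group. Ueki \cite[Theorem 1.1]{Ue} proved this for all knots. His argument uses the action of the deck transformations and an inverse limit over all $n$, and he left open the problem of recovering $\Delta_K$ from the family of homology groups alone \cite[Section 2]{Ue}. As for finitely many covers, Hillar and Levine \cite{HL} showed that the first $2\cdot 3^g$ cyclic resultants determine a generic monic reciprocal polynomial of degree $2g$.

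Our main theorem needs neither the deck transformations, nor the inverse limit, nor any assumption on the roots, and its bound is polynomial.

\begin{thm}\label{main}
For every $\varepsilon>0$ there is an effectively computable constant $C_\varepsilon$ with the following property. Let $g\ge1$, and let $J$ and $K$ be knots in $S^3$ whose Alexander polynomials have degree at most $2g$. Suppose that for every $n\le C_\varepsilon g^{4+\varepsilon}$ the groups $H_1(M_n(J))$ and $H_1(M_n(K))$ have the same rank and the same number of torsion elements. Then $\Delta_J=\Delta_K$.
\end{thm}

The bound does not involve the coefficients of the polynomials. By Lemma \ref{quotients}, Theorem \ref{main} contains Ueki's theorem. We do not claim that the exponent is optimal. Example \ref{lower} shows that about $2g$ covers can be necessary, and we have not been able to decide whether a linear bound always suffices.

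When all the covers are used, we obtain a complete answer for the whole rational Alexander module. This module is described by the \emph{Jordan blocks of $K$}, by which we mean those of $t$ acting on the Alexander module tensored with $\overline{\Q}$. Their eigenvalues are the roots of $\Delta_K$.

\begin{thm}\label{module}
Let $J$ and $K$ be knots in $S^3$. If $H_1(M_n(J))\cong H_1(M_n(K))$ for every $n$, then
\begin{itemize}
\item[(a)] $\Delta_J=\Delta_K$;
\item[(b)] at each root of unity, $J$ and $K$ have the same number of Jordan blocks;
\item[(c)] at every other eigenvalue, they have the same Jordan blocks.
\end{itemize}
Conversely, if \textup{(a)--(c)} hold, then there are knots $J'$ and $K'$, having the rational Alexander modules of $J$ and $K$ respectively, such that $H_1(M_n(J'))\cong H_1(M_n(K'))$ for every $n$.
\end{thm}

In contrast with (a), no number of covers depending only on the degree suffices for (c); see Example \ref{infinite}.

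The idea is to compare the prime factors of the torsion orders, rather than their sizes. If the two polynomials differ, we look for a small $n$ and a prime at which the $n$-th powers of some of their roots reduce to $1$, in such a way that the contributions cannot cancel. Section \ref{alg} finds such a prime by averaging. Multiplicatively independent roots rarely reduce to $1$ together, and the interaction of dependent roots is controlled by M\"obius inversion. In Section \ref{top} we prove a version of Fox's formula for covers with infinite homology, and construct the knots needed for the converse. The theorems are proved in Section \ref{proofs}.

We put $\Lambda=\Z[t^{\pm1}]$. We write $\Phi_m$ for the $m$-th cyclotomic polynomial, and $\varphi$, $\mu$, $\tau$ for the Euler, M\"obius and divisor functions. A nonzero algebraic number is \emph{non-torsion} if it is not a root of unity.

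\section{Preliminaries}\label{pre}

We first describe related work, none of which is used in the proofs.

The full profinite completion is now known to see much more than $\Delta_K$. There are results on twisted Alexander polynomials by Ueki \cite{Ue2}, on graph knots by Wilkes \cite{Wi}, and on hyperbolic manifolds by Liu \cite{Li}. Xu \cite{Xu} has shown that lattices in $\mathrm{PSL}_2(\mathbb C)$ are distinguished from each other by their completions. Biswas and Singh \cite{BS} use this to recognize every oriented knot from its completion with one marked element. These theorems take all finite quotients as their input. We go in the other direction and make the input small.

The groups $H_1(M_n(K))$ as a sequence were studied by Gordon \cite{Go}, and the generating function of their torsion orders by Br\"aunling \cite{Br}. Hillar \cite{Hi} extended Fried's theorem to non-reciprocal polynomials. In the presence of cyclotomic factors, the resultants $\Res(\Delta_K,t^n-1)$ do not determine $\Delta_K$, as an example of Fried shows (see \cite[Section 3]{Ue}). Sturmfels and Zworski conjectured a linear bound for the number of cyclic resultants needed; see \cite{HL}. For Weil polynomials, whose roots lie off the unit circle, linear bounds were obtained by Kedlaya \cite{Ke} and by Chidambaram and Keller \cite{CK}.

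Our method belongs with the support problem \cite{CS} and with estimates for $\gcd(a^n-1,b^n-1)$ \cite{BCZ}. We need such an estimate only on average, and for this we adapt a pigeonhole argument of Matthews \cite{Ma}.

Next we recall the facts on knots that we use; see \cite{Ro}. If $B$ is a Seifert matrix of $K$, then the Alexander module $A_K$ is the cokernel of $tB-B^T$ over $\Lambda$. We normalize its determinant $\Delta_K\in\Z[t]$ by $\Delta_K(0)\ne0$ and $\Delta_K(1)=1$. It is primitive and reciprocal, and its degree is at most twice the genus. The Jordan blocks of $K$ are invariant under Galois conjugation and under inversion of the eigenvalue. Connected sum corresponds to direct sum of Alexander modules. If $X_n(K)$ denotes the $n$-fold cyclic cover of the knot exterior, then
\[
H_1(M_n(K))\cong A_K/(t^n-1)A_K,\qquad H_1(X_n(K))\cong H_1(M_n(K))\oplus\Z .
\]
Every integer matrix $B$ with $B-B^T$ unimodular is a Seifert matrix of a knot \cite{Se}. For every reciprocal $f\in\Z[t]$ with $f(1)=\pm1$, some knot has Alexander module $\Lambda/(f)$ (\cite{Le}, \cite[Section 7.C]{Ro}).

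\section{Algebraic lemmas}\label{alg}

We start by recalling some properties of the absolute logarithmic Weil height $h$.

\begin{prop}[Dobrowolski \cite{Do}]\label{dob}
There is an effective absolute constant $c>0$ such that every non-torsion algebraic number $x$ of degree $m$ satisfies $m\,h(x)\ge c(\log 2m)^{-3}$.
\end{prop}

Let $L$ be a number field containing the numbers under consideration. For a place $v$ of $L$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value, and put $w_v=[L_v:\Q_v]/[L:\Q]$. For $x\in L^\times$ we define
\[
\lambda_v(x)=w_v\log\frac{\max(1,|x|_v)}{|1-x|_v},\qquad \lambda_v^+=\max(\lambda_v,0),
\]
so that $\lambda_v(1)=\infty$. We have $\lambda_v\ge0$ for finite $v$, and $\lambda_v\ge-w_v\log2$ for infinite $v$. By the product formula,
\begin{equation}\label{H1}
\sum_v\lambda_v(x)=h(x),\qquad \sum_v\lambda_v^+(x)\le h(x)+\log2\qquad(x\ne1).
\end{equation}
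For integers $(a,b)\ne(0,0)$ we have
\begin{equation}\label{H2}
\lambda_v(x^ay^b)\ge\min(\lambda_v(x),\lambda_v(y))-
\begin{cases}0&(v\text{ finite}),\\ w_v\log(|a|+|b|)&(v\text{ infinite}).\end{cases}
\end{equation}
Indeed, $\delta(x)=|1-x|_v/\max(1,|x|_v)$ is invariant under inversion. It satisfies $\delta(xy)\le\delta(x)+\delta(y)$, with the maximum in place of the sum if $v$ is finite. To see this, reduce by symmetry to $|x|_v\le1$ and $|xy|_v\le1$, and write $1-xy=(1-x)+x(1-y)$.

Now let $v$ lie above a prime $p$. Then $\lambda_v(x)>0$ exactly when $x$ is a unit at $v$ that reduces to $1$. Moreover,
\begin{align}
\lambda_v(x^a)&=\lambda_v(x) &&\text{if $\lambda_v(x)>0$ and $p\nmid a$},\label{H3}\\
\lambda_v(x^p)&\le\lambda_v(x)+w_v\log p &&\text{if $\deg x<p-1$}.\label{H4}
\end{align}
Both follow from the binomial theorem. For \eqref{H4}, note that $\lambda_v(x^p)>0$ implies $|x-1|_v\le p^{-1/\deg x}<p^{-1/(p-1)}$.

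For non-torsion $x$ and $y$, let $D(x,y)$ be the least value of $|ab|$ among the relations $x^a=y^b$ with $ab\neq0$. We put $D(x,y)=\infty$ if there is no such relation. Thus
\[
D(x,y)=[\langle x\rangle:\langle x\rangle\cap\langle y\rangle]\cdot[\langle y\rangle:\langle x\rangle\cap\langle y\rangle],
\qquad D(x,z)\le D(x,y)D(y,z).
\]
The next lemma identifies $D$ with the usual distance between homothety classes of plane lattices (cf.\ \cite{Co}).

\begin{lem}\label{coordinates}
Fix a non-torsion $\alpha$. There is a bijection $y\mapsto Y_y$ from the non-torsion numbers with $D(\alpha,y)<\infty$, taken up to inversion, to the finite cyclic subgroups of $(\Q/\Z)^2$, such that $Y_\alpha=0$ and
\[
D(y,z)=\frac{|Y_y|\,|Y_z|}{|Y_y\cap Y_z|^2}.
\]
If $Y_y\subset Y_z$, then $y\in\langle\alpha,z\rangle$.
\end{lem}

\begin{proof}
Fix a complex logarithm of $\alpha$, and define $\pi\colon\Q^2\to\overline\Q^\times$ by $\pi(s,u)=\exp(2\pi is+u\log\alpha)$. Its kernel is $\Z\oplus0$. The lattices $L_y=\pi^{-1}\langle y\rangle$ are exactly the lattices in $\Q^2$ that meet $\Q\oplus0$ in $\Z\oplus0$, so each homothety class contains exactly one of them. Each class also contains exactly one lattice $\widetilde Y\supset\Z^2$ for which $Y=\widetilde Y/\Z^2$ is cyclic. This defines the bijection.

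Suppose that two lattices both have cyclic quotient by their intersection. Then the product of the two indices is the ratio of their relative elementary divisors, as one checks at each prime. This ratio depends only on the homothety classes. Applying this to $L_y,L_z$ and to $\widetilde Y_y,\widetilde Y_z$ gives the formula.

Let $m_y$ be the order of $Y_y\cap((\Q/\Z)\oplus0)$, so that $L_y=m_y\widetilde Y_y$. If $Y_y\subset Y_z$, then $m_y=\gcd(|Y_y|,m_z)$, and so $|Y_y|/m_y$ divides $|Y_z|/m_z$. Since $Y_z$ is cyclic, we get $m_yY_y\subset m_zY_z$. This means $L_y\subset\Z^2+L_z$, which is the last assertion.
\end{proof}

The following lemma limits the cancellation among multiplicatively dependent numbers.

\begin{lem}\label{detect}
Let $0<\eta<1$, and let $d$ be sufficiently large in terms of $\eta$. Let $V=V^{-1}$ be a nonempty set of at most $d$ non-torsion numbers, and let $c\colon V\to\R\setminus\{0\}$ satisfy $c(\gamma^{-1})=c(\gamma)$. Put
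\[
\|c\|=\sum_{\gamma\in V}|c(\gamma)|,\qquad F(y)=\sum_{\gamma\in V}c(\gamma)D(y,\gamma)^{-1/2}.
\]
Then there is a non-torsion $y$, lying in a group generated by two elements of $V$, with $|F(y)|\ge d^{-1-\eta}\|c\|$.
\end{lem}

\begin{proof}
We keep one element from each pair $\{\gamma,\gamma^{-1}\}$ and double its weight. This changes neither $F$ nor $\|c\|$. Put $\kappa=d^{-1-\eta}\|c\|$, and suppose that $|F(y)|<\kappa$ for all $y$ as in the statement. For $\alpha\in V$ put $B(\alpha,r)=\{\gamma\in V: D(\alpha,\gamma)\le d^r\}$. Fix an integer $T>3/\eta$.

\emph{Step 1.} We show that for $\alpha\in V$ and $8\le r\le8\cdot3^T$,
\begin{equation}\label{ball}
\sum_{\gamma\in B(\alpha,2r)}|c(\gamma)|\le d^{\eta/3}\kappa\,|B(\alpha,3r)|.
\end{equation}
Put $P=B(\alpha,3r)$, and let $F_P$ be the part of the sum $F$ over $\gamma\in P$. We use Lemma \ref{coordinates} with base point $\alpha$. Let $\mathcal W$ be the set of all subgroups of the groups $Y_\gamma$ with $\gamma\in P$. For $W\in\mathcal W$ put
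\[
H(W)=\sum_{\gamma\in P,\ Y_\gamma\supset W}c(\gamma)|Y_\gamma|^{-1/2}.
\]
The order of a finite cyclic group is the sum of $\varphi(|W|)$ over its subgroups $W$. Hence, for $Y_y\in\mathcal W$,
\[
|Y_y|^{1/2}F_P(y)=\sum_{W\subset Y_y}\varphi(|W|)H(W).
\]
We apply M\"obius inversion to both identities. For $\gamma\in P$ this gives
\begin{equation}\label{inversion}
c(\gamma)=\sum_{W\in\mathcal W,\ W\supset Y_\gamma}\ \sum_{Y_y\subset W}\mu(b)\mu(b')\,\frac{|W|}{\varphi(|W|)}\cdot\frac{F_P(y)}{\sqrt{bb'}},
\end{equation}
where $b=[W:Y_\gamma]$ and $b'=[W:Y_y]$.

Let $\gamma\in B(\alpha,2r)$. We claim that $|F_P(y)|/\sqrt{bb'}\le2\kappa$ in every term. If $bb'\ge d^4$, this follows from $|F_P(y)|\le\|c\|$. Otherwise $D(y,\gamma)\le bb'<d^4$, so $D(\alpha,y)\le d^{2r+4}$. Then $D(y,\gamma')\ge d^{r-4}\ge d^4$ for all $\gamma'\in V\setminus P$, and therefore $|F_P(y)|\le|F(y)|+d^{-2}\|c\|$. By Lemma \ref{coordinates}, $y$ lies in a group generated by two elements of $V$. So $|F(y)|<\kappa$, and the claim follows.

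Let $\tau_0$ be the maximum of $\tau(m)$ for $m\le d^{3r}$. We have $|\mathcal W|\le\tau_0|P|$. Each $W$ has at most $\tau_0$ subgroups, and $|W|/\varphi(|W|)\le\tau_0$. Summing \eqref{inversion} over $\gamma$, we bound the left side of \eqref{ball} by $2\tau_0^4\kappa|P|$. By the divisor bound, $2\tau_0^4\le d^{\eta/3}$ for large $d$.

\emph{Step 2.} We use the covering argument of Vitali. Since $|V|\le d$, for each $\alpha\in V$ there is $r_\alpha\in\{8\cdot3^i:0\le i<T\}$ with
\[
|B(\alpha,3r_\alpha)|\le d^{1/T}|B(\alpha,r_\alpha)|.
\]
Go through the balls $B(\alpha,r_\alpha)$ in order of decreasing radius, and select each one that is disjoint from those already selected. The balls $B(\alpha,2r_\alpha)$ with the selected centres cover $V$. By \eqref{ball} and disjointness,
\[
\|c\|\le d^{\eta/3}\kappa\cdot d^{1/T}\cdot d<\|c\|,
\]
which is a contradiction.
\end{proof}

Next we treat pairs that satisfy no short relation.

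\begin{lem}\label{gcd}
Let $N\ge1$, and let $x,y$ be non-torsion with $D(x,y)>N$. Then
\[
\sum_{n\le N}\ \sum_{v\nmid n\infty}\min(\lambda_v(x^n),\lambda_v(y^n))\le18N^{3/2}\sqrt{h(x)h(y)}+9N .
\]
\end{lem}

\begin{proof}
Put $U=\sqrt{Nh(y)/h(x)}$ and $U'=N/U$. If $U<1$, then $h(y)\le\sqrt{h(x)h(y)/N}$, while by \eqref{H1} the sum is at most $N^2h(y)+N$. The case $U'<1$ is symmetric. So assume $U,U'\ge1$, and let $I$ be the set of integer pairs $(a,b)\ne(0,0)$ with $|a|\le U$ and $|b|\le U'$. We have $|I|\le9N$. For $(a,b)\in I$, the number $x^ay^b$ differs from $1$ and has height at most $2\sqrt{Nh(x)h(y)}$.

Fix a finite place $v$ that contributes to the sum. Then $x$ and $y$ are units at $v$, and their reductions generate a cyclic group whose order $m$ is prime to the residue characteristic. Put $\ell=\min(\lambda_v(x^m),\lambda_v(y^m))$. By \eqref{H3}, the total contribution of $v$ is at most $\lfloor N/m\rfloor\ell$.

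There are more than $N$ integer points in $[0,U]\times[0,U']$. By the pigeonhole principle, at least $\lfloor N/m\rfloor$ pairs $(a,b)\in I$ make $z=x^ay^b$ reduce to $1$. Each such $z$ has $\lambda_v(z)=\lambda_v(z^m)\ge\ell$. So the contribution of $v$ is at most $\sum_{(a,b)\in I}\lambda_v(x^ay^b)$. Now sum over $v$ and use \eqref{H1}.
\end{proof}

Both of our theorems rest on the following lemma.

\begin{lem}\label{place}
For every $\varepsilon>0$ there is an effectively computable $d_0$ such that the following holds for $d\ge d_0$. Let $e$ be a nonzero integer-valued function on the non-torsion algebraic numbers, invariant under Galois conjugation and inversion, with $\sum_\gamma|e(\gamma)|\le d$. Let $V\subset L$ be its support. Then there are
\begin{itemize}
\item a prime $q>d+1$ and an integer $j\ge1$ with $n=qj\le d^{4+\varepsilon}$,
\item a place $v$ of $L$ above a prime $p>d$ with $p\nmid n$,
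\item a real number $\ell>0$ and a subset $V_0\subset V$,
\end{itemize}
with the following properties:
\begin{itemize}
\item[(i)] $\lambda_v(\gamma^n)=\ell$ and $\lambda_v(\gamma^j)=0$ for all $\gamma\in V_0$;
\item[(ii)] $\sum_{\gamma\in V_0}e(\gamma)\ne0$;
\item[(iii)] $\sum_{\gamma\in V\setminus V_0}|e(\gamma)|\lambda_v(\gamma^n)<\ell$.
\end{itemize}
\end{lem}

\begin{proof}
Put $\eta=\min(\varepsilon,1)/6$. We assume that $d$ is large in terms of $\eta$. All implied constants are effective and depend only on $\eta$. Put
\[
R=\lceil d^{1+2\eta}\rceil,\qquad Q=d^{3+3\eta},\qquad N=4QR,
\]
so that $d^{4+5\eta}\le N\le d^{4+\varepsilon}$.

\emph{Step 1: a test number.} Apply Lemma \ref{detect} with $c(\gamma)=e(\gamma)\sqrt{h(\gamma)}$, and let $y\in L$ be the resulting number. Put $Z=\|c\|\sqrt{h(y)}$, so that
\begin{equation}\label{large}
\sqrt{h(y)}\,|F(y)|\ge d^{-1-\eta}Z .
\end{equation}
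The elements of $V$ have degree at most $d$, so $y$ has degree at most $d^2$. We shall need
\begin{equation}\label{Z}
1\le d^{1+\eta}Z,\qquad h(y)\le d^{1+\eta}Z .
\end{equation}
By Galois invariance, $\|c\|\ge\deg(\gamma)\sqrt{h(\gamma)}$ for each $\gamma\in V$. Proposition \ref{dob} thus gives $\|c\|\gg(\log d)^{-3/2}$ and $\sqrt{h(y)}\gg d^{-1}(\log d)^{-3/2}$, which proves the first inequality. Taking heights in a relation shows that $D(y,\gamma)\ge h(y)/h(\gamma)$. Hence
\[
\sqrt{h(y)}\,|F(y)|\le\sum_\gamma|e(\gamma)|h(\gamma)\le\|c\|^2 .
\]
Together with \eqref{large}, this gives $\sqrt{h(y)}\le d^{1+\eta}\|c\|$, which is the second inequality.

We call $\gamma\in V$ \emph{near} if $D(y,\gamma)\le N$, and \emph{far} otherwise.

\emph{Step 2: the exponents $n$.} Let $S_0$ consist of $\infty$, the primes up to $2R$, and the primes dividing $D(y,\gamma)$ for some near $\gamma$. Then $|S_0|=O(R)$. Consider the numbers $n=qj$, where $q$ is a prime in $(Q,2Q]$ and $R<j\le2R$. They lie in $(N/4,N]$, and $n$ determines $q$ and $j$.

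For each place $u$ of $\Q(y)$ above $S_0$, choose such a number $n_u=q_uj_u$ that maximizes $\lambda_v(y^n)$ for the places $v$ above $u$. We discard the primes $q_u$ and the primes in $S_0$. These are only $O(d^2R)=o(Q/\log Q)$ primes. The set $\mathcal N$ of all $qj$ with $q$ not discarded therefore has $|\mathcal N|\gg N/\log d$.

For $n=qj\in\mathcal N$, let $S(n)$ consist of the places of $L$ above $S_0\cup\{q\}$, together with the finite places at which $\lambda_v(y^j)>0$. We claim that
\begin{equation}\label{small}
\sum_{v\in S(n)}\lambda_v^+(y^n)\le jh(y)+O(\log d).
\end{equation}
Suppose first that $v$ lies above one of the places $u$. Since $q\ne q_u$, the number $\gcd(n,n_u)$ divides $j$. So $j=an+bn_u$ with $|a|+|b|\le2N$. By \eqref{H2} and the choice of $n_u$, we have $\lambda_v(y^n)\le\lambda_v(y^j)$, up to an additional $w_v\log2N$ when $v$ is infinite. If $v\mid q$, then $\lambda_v(y^n)\le\lambda_v(y^j)+w_v\log q$ by \eqref{H4}. At the remaining places of $S(n)$ we have $\lambda_v(y^n)=\lambda_v(y^j)$ by \eqref{H3}. Now \eqref{small} follows from \eqref{H1}.

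Every $v\notin S(n)$ lies above a prime $p>2R$ with $p\nmid n$. For $\gamma\in V$ put
\[
G_n(\gamma)=\sum_{v\notin S(n)}\min(\lambda_v(y^n),\lambda_v(\gamma^n)),\qquad
G(\gamma)=\frac1{|\mathcal N|}\sum_{n\in\mathcal N}\frac{G_n(\gamma)}n .
\]

\emph{Step 3: near numbers.} Let $\gamma$ be near. The group $\langle y,\gamma\rangle$ has rank one, so it equals $\langle\theta\rangle\times\langle\zeta\rangle$ with $\theta$ non-torsion and $\zeta$ of finite order $k$. Modulo $\langle\zeta\rangle$, write $y=\theta^a$ and $\gamma=\theta^b$. The subgroups $\langle y\rangle$ and $\langle\gamma\rangle$ have indices $|a|k$ and $|b|k$. Hence
\begin{equation}\label{relation}
D(y,\gamma)=|ab|k^2,\qquad y^{bk}=\gamma^{ak},\qquad h(\theta)=\sqrt{h(y)h(\gamma)/|ab|}.
\end{equation}
All prime factors of $abk$ belong to $S_0$.

The pairs $(y^n,\gamma^n)$ and $(\theta^n,\zeta^n)$ generate the same group. By \eqref{H2}, the term of $G_n(\gamma)$ at $v$ is therefore $\min(\lambda_v(\theta^n),\lambda_v(\zeta^n))$. If $k\nmid j$, then $\zeta^n\ne1$, and this term vanishes since $p\nmid k$. If $k\mid j$, then the term is $\lambda_v(\theta^n)$, and $y^n=\theta^{an}$. In the latter case \eqref{H2} and \eqref{small} give
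\[
-\log2\le\sum_{v\in S(n)}\lambda_v(\theta^n)\le jh(y)+O(\log d),
\]
so that $G_n(\gamma)=nh(\theta)+O(jh(y)+\log d)$ by \eqref{H1}. The proportion of the $j$ that are divisible by $k$ is $1/k+O(1/R)$. Using \eqref{relation}, we obtain
\[
G(\gamma)=\sqrt{h(y)h(\gamma)}\Bigl(D(y,\gamma)^{-1/2}+O(1/R)\Bigr)+O\Bigl(\frac{h(y)}Q+\frac{\log d}N\Bigr).
\]
The far numbers contribute at most $Z/\sqrt N$ to $\sqrt{h(y)}F(y)$. Hence, by \eqref{Z},
\begin{equation}\label{near}
\begin{split}
\sum_{\gamma\text{ near}}e(\gamma)G(\gamma)
&=\sqrt{h(y)}F(y)+O\Bigl(\frac Z{\sqrt N}+\frac ZR+\frac{d\,h(y)}Q+\frac{d\log d}N\Bigr)\\
&=\sqrt{h(y)}F(y)+O(d^{-1-2\eta}Z).
\end{split}
\end{equation}

\emph{Step 4: far numbers.} Let $\gamma$ be far. Since $|\mathcal N|\gg N/\log d$, Lemma \ref{gcd} gives
\[
G(\gamma)\ll\bigl(\sqrt{h(y)h(\gamma)/N}+1/N\bigr)\log d .
\]
By \eqref{Z} again,
\begin{equation}\label{far}
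d\sum_{\gamma\text{ far}}|e(\gamma)|G(\gamma)\ll\Bigl(\frac{dZ}{\sqrt N}+\frac{d^2}N\Bigr)\log d\ll d^{-1-2\eta}Z .
\end{equation}

\emph{Step 5: the place.} By \eqref{large}, the absolute value of \eqref{near} exceeds the left side of \eqref{far} for large $d$. So there are $n=qj\in\mathcal N$ and $v\notin S(n)$ such that, with $\ell=\lambda_v(y^n)$,
\begin{equation}\label{local}
\Bigl|\sum_{\gamma\text{ near}}e(\gamma)\min(\ell,\lambda_v(\gamma^n))\Bigr|>
d\sum_{\gamma\text{ far}}|e(\gamma)|\min(\ell,\lambda_v(\gamma^n)).
\end{equation}
In particular $\ell>0$. Let $V_0$ be the set of near $\gamma$ with $\lambda_v(\gamma^n)>0$. For $\gamma\in V_0$, the relation $y^{bk}=\gamma^{ak}$ and \eqref{H3} give $\lambda_v(\gamma^n)=\ell$. If $\gamma^j$ reduced to $1$, then so would $y^{jbk}$ and $y^{jq}$. Since $q\nmid bk$, so would $y^j$, contrary to $v\notin S(n)$. This proves (i).

The left side of \eqref{local} is thus $\ell\,|\sum_{V_0}e(\gamma)|$, which proves (ii). It is at most $d\ell$, so the sum on the right is smaller than $\ell$. Each minimum in that sum must then be $\lambda_v(\gamma^n)$, and (iii) follows.
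\end{proof}

For a prime $q$ and $j\ge1$, we put $\nu_{q,j}=(t^{qj}-1)/(t^j-1)$. Every root of $\nu_{q,j}$ has order divisible by $q$, and hence degree at least $q-1$. So $\nu_{q,j}$ is coprime to every nonzero rational polynomial of degree less than $q-1$. These polynomials allow us to avoid the vanishing resultants.

\begin{lem}\label{polynomials}
Let $d\ge\max(d_0,5)$, and let $f_1,f_2\in\Z[t]$ be primitive reciprocal polynomials with nonzero constant terms and $\deg f_1+\deg f_2\le d$. Suppose that
\[
|\Res(f_1,\nu_{q,j})|=|\Res(f_2,\nu_{q,j})|
\]
for all primes $q>d+1$ and all $j$ with $qj\le d^{4+\varepsilon}$. Then $f_1=\pm f_2$.
\end{lem}

\begin{proof}
Let $e(\gamma)$ be the multiplicity of $\gamma$ in $f_1$ minus its multiplicity in $f_2$. Let $\nu=\nu_{q,j}$ be as in the hypothesis. By Gauss's lemma, for every finite place $v$,
\[
-w_v\log|\Res(f_i,\nu)|_v=\sum_{f_i(\gamma)=0}w_v\log\frac{\max(1,|\gamma|_v)^{\deg\nu}}{|\nu(\gamma)|_v},
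\]
where roots are counted with multiplicity. The term of a non-torsion $\gamma$ is $\lambda_v(\gamma^{qj})-\lambda_v(\gamma^j)$. A root of unity $\gamma$ occurring here has order prime to $q$. So $\nu(\gamma)=q$ if $\gamma^j=1$, and otherwise $\nu(\gamma)$ is a cyclotomic unit. Hence, for every finite $v\nmid q$,
\begin{equation}\label{vanish}
\sum_{\gamma\text{ non-torsion}}e(\gamma)\bigl(\lambda_v(\gamma^{qj})-\lambda_v(\gamma^j)\bigr)=0 .
\end{equation}

Suppose that $e$ is not identically zero on the non-torsion numbers. Apply Lemma \ref{place} to its restriction to them. The set $V_0$ contributes a nonzero integer multiple of $\ell$ to \eqref{vanish}. Since $0\le\lambda_v(\gamma^j)\le\lambda_v(\gamma^{qj})$, the other terms contribute less than $\ell$ in absolute value. This is a contradiction.

Therefore $f_1/f_2=\pm\prod_m\Phi_m^{e_m}$. Only indices with $\varphi(m)\le d$ occur, and these satisfy $m\le2d^2$. Choose a prime $q$ with $d+1<q\le2d+2$. For $j\le2d^2$ we have $qj\le d^4$, and the quotient of the two resultants is $\pm q^{\sum_{m\mid j}\varphi(m)e_m}$. Thus $\sum_{m\mid j}\varphi(m)e_m=0$ for all these $j$. By induction every $e_m$ is zero.
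\end{proof}

\section{Topological lemmas}\label{top}

The first lemma explains how the homology groups arise from finite quotients. It applies to every $n$ if the two knot groups have isomorphic profinite completions.

\begin{lem}\label{quotients}
Fix $n$. Suppose that the groups of $J$ and $K$ have the same quotients among the finite groups possessing an abelian normal subgroup with quotient $\Z/n\Z$. Then $H_1(M_n(J))\cong H_1(M_n(K))$.
\end{lem}

\begin{proof}
In a knot group, $\pi_1(X_n)$ is the only normal subgroup with quotient $\Z/n\Z$. For each $k\ge1$, the group of $J$ maps onto an extension of $\Z/n\Z$ by $H_1(X_n(J))\otimes\Z/k\Z$. So does the group of $K$, and therefore $H_1(X_n(K))\otimes\Z/k\Z$ maps onto $H_1(X_n(J))\otimes\Z/k\Z$. By symmetry these finite groups are isomorphic for every $k$. Hence $H_1(X_n(J))\cong H_1(X_n(K))$, and we cancel a summand $\Z$.
\end{proof}

Next we prove a relative form of Fox's formula \cite{Fo}, in which the homology groups may be infinite. Let $\beta_n$ be the rank of $H_1(M_n(K))$, and let $\rho_n$ be the order of its torsion subgroup.

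\begin{lem}\label{fox}
If $q$ is a prime with $q>\deg\Delta_K+1$, then for every $j\ge1$,
\[
|\Res(\Delta_K,\nu_{q,j})|=q^{\beta_j}\rho_{qj}/\rho_j .
\]
\end{lem}

\begin{proof}
Write $A=A_K$, $\nu=\nu_{q,j}$ and $n=qj$. Let $A[f]$ denote the kernel of multiplication by $f$. Let $P$ be a square presentation matrix of $A$, of size $r$. If $f$ divides $t^n-1$, the snake lemma identifies $A[f]$ and $A/fA$ with the kernel and cokernel of $P$ on the free abelian group $(\Lambda/(f))^r$. The determinant of this endomorphism is $\pm\Res(\Delta_K,f)$. Consequently $A[t^j-1]\cong\Z^{\beta_j}$. Since $\nu$ is coprime to $\Delta_K$, we also get $A[\nu]=0$ and $|A/\nu A|=|\Res(\Delta_K,\nu)|$.

The factorization $t^n-1=(t^j-1)\nu$ gives the exact sequence
\[
0\to A[t^n-1]\xrightarrow{\ \nu\ }A[t^j-1]\to A/\nu A\to A/(t^n-1)A\to A/(t^j-1)A\to0 .
\]
As $\nu$ is injective on $A$, we have $A[t^n-1]=A[t^j-1]$. On this group $\nu$ acts as multiplication by $q$. So the kernel of $H_1(M_n)\to H_1(M_j)$ is finite, of order $|\Res(\Delta_K,\nu)|/q^{\beta_j}$. A surjection of abelian groups with finite kernel restricts to a surjection of the torsion subgroups with the same kernel. Hence this order is $\rho_n/\rho_j$.
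\end{proof}

At large primes we can describe the torsion subgroup itself. Let $b_K(\gamma,k)$ be the number of Jordan blocks of $K$ with eigenvalue $\gamma$ and size $k$. Let $L$ contain the roots of $\Delta_K$, and let $O_v$ be the ring of integers of $L_v$.

\begin{lem}\label{structure}
For all but finitely many finite places $v$, and for every $n$ prime to the residue characteristic of $v$, the torsion submodule of $H_1(M_n(K))\otimes O_v$ is isomorphic to
\[
\bigoplus_{\gamma\ \textup{non-torsion}}\ \bigoplus_{k\ge1}\bigl(O_v/(\gamma^n-1)^k\bigr)^{b_K(\gamma,k)} .
\]
\end{lem}

\begin{proof}
The Jordan decomposition of $A_K\otimes L$ involves only finitely many denominators. So for almost all $v$, the roots of $\Delta_K$ are units, and $A_K\otimes O_v$ is the direct sum of the local rings $O_v[t]/(t-\gamma)^k$ corresponding to the blocks. We divide such a summand by $t^n-1$.

If $\gamma^n-1$ is a unit, the quotient is zero. Otherwise, Hensel's lemma gives $\zeta\in O_v$ with $\zeta^n=1$ and the same reduction as $\gamma$. Then $t^n-1$ is $t-\zeta$ times a unit of the local ring. So the quotient is $O_v/(\gamma-\zeta)^k=O_v/(\gamma^n-1)^k$.

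Finally, we exclude the places dividing the orders of those roots $\gamma$ that are roots of unity. For such $\gamma$ the number $\gamma^n-1$ is then zero or a unit, so they contribute no torsion.
\end{proof}

We now construct knots whose Jordan blocks are hidden from the homology groups.

\begin{lem}\label{knots}
Let $C$ be an integer matrix of size $2a$ that preserves a unimodular skew form and has $2a$ distinct eigenvalues. Suppose that $\det(1-C)=\pm1$ and $\det(1+C)\ne0$. Let $k\ge1$, and let $s$ be a nonzero multiple of $k!$. Then there is a knot $K=K(C,k,s)$ whose Jordan blocks are one block of size $k$ at each eigenvalue of $C$, and such that
\[
H_1(M_n(K))\cong
\begin{cases}
\coker(C^n-1)^{k}&\text{if $s(C^n-1)^{-1}$ exists and is integral},\\
\Z^{2a}\oplus\coker\bigl(ns(C-C^{-1})\bigr)^{k-1}&\text{if $C^n=1$}.
\end{cases}
\]
\end{lem}

\begin{proof}
Let $\sigma$ be the nilpotent Jordan matrix of size $k$. Put
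\[
\xi=(C-C^{-1})\otimes\sigma,\qquad T=(C\otimes1)\exp(s\xi).
\]
The matrix $T$ is integral since $k!\mid s$. It has the stated Jordan blocks since $C-C^{-1}$ is nonsingular, and $\det(1-T)=\pm1$.

Let $\Omega$ be the tensor product of the given skew form with the antidiagonal symmetric form on $\Z^k$. For the latter form $\sigma$ is self-adjoint. So $\xi$ is skew-adjoint for $\Omega$, and $T$ preserves $\Omega$. It follows that the unimodular matrix $B=\Omega(1-T)^{-1}$ satisfies $B^T=BT$ and $B-B^T=\Omega$. Hence $B$ is a Seifert matrix of a knot $K$. Since $tB-B^T=B(t-T)$, the module $A_K$ is $\Z^{2ak}$ with $t$ acting as $T$. Thus $H_1(M_n(K))=\coker(T^n-1)$.

As $k!\mid s$, we can write $\exp(ns\xi)-1=ns\xi u$, where $u$ is an integer polynomial in $\xi$ with constant term $1$. In particular $u$ is invertible. We have
\[
T^n-1=(C^n-1)\otimes1+(C^n\otimes1)\,ns\xi u .
\]
In the first case this is the product of $(C^n-1)\otimes1$ and an integral unipotent matrix. In the second case it is $ns\xi u$. The assertion follows.
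\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{module}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Let $d_0$ be as in Lemma \ref{place}, and put $d=\max(4g,d_0,5)$. Choose $C_\varepsilon$ so that $d^{4+\varepsilon}\le C_\varepsilon g^{4+\varepsilon}$ for all $g\ge1$. By Lemma \ref{fox}, the polynomials $\Delta_J$ and $\Delta_K$ satisfy the hypothesis of Lemma \ref{polynomials}. Hence they agree up to sign, and both take the value $1$ at $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{module}]
Suppose that the homology groups are isomorphic for every $n$. Theorem \ref{main} gives (a). The rank of $H_1(M_n)$ is the total number of Jordan blocks at the $n$-th roots of unity. So (b) follows from Galois invariance by induction on the order of the root.

For non-torsion $\gamma$ put $e_k(\gamma)=b_J(\gamma,k)-b_K(\gamma,k)$, and suppose that these numbers are not all zero. Let $k_0$ be the largest size of a block of $J$ or $K$. Choose integers $a_1,\dots,a_{k_0}$, all divisible by $k_0$, such that $e=\sum_ka_ke_k$ vanishes only where every $e_k$ vanishes. Apply Lemma \ref{place} to $e$, with $L$ the splitting field of $\Delta_K$. We take $d$ so large that Lemma \ref{structure} holds for both knots at all places above primes $p>d$.

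Say that $O_v/(x)$ has size $-w_v\log|x|_v$. A block of size $k$ at $\gamma$ then gives a cyclic summand of size $k\lambda_v(\gamma^n)$. The roots outside the support $V$ of $e$ give the same summands for $J$ and $K$. For $\gamma\in V\setminus V_0$ we have $k\le k_0\le|e(\gamma)|$, so by (iii) the summands have size less than $\ell$. Comparing the numbers of summands of size $k\ell$ for the two knots, we find $\sum_{\gamma\in V_0}e_k(\gamma)=0$ for every $k$. This contradicts (ii), and proves (c).

Conversely, assume (a)--(c). Remove the cyclotomic factors from the invariant factors of $A_K\otimes\Q$. The resulting primitive polynomials are reciprocal and take the value $\pm1$ at $1$. By the realization theorem in Section \ref{pre} and connected sums, there is a knot $K_0$ whose blocks are exactly the blocks of $K$ at non-torsion eigenvalues. By (c) these are also the corresponding blocks of $J$.

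Let $\Phi_m$ divide $\Delta_K$. Then $\Phi_m(1)=1$ and $m>2$. Let $\zeta$ be a root of $\Phi_m$, and let $C_m$ be multiplication by $\zeta$ on $\Z[\zeta]$. The number $\delta=\zeta^{1-\varphi(m)/2}\Phi_m'(\zeta)$ generates the different and satisfies $\bar\delta=-\delta$. So $C_m$ preserves the unimodular skew form $\operatorname{Tr}(x\bar y/\delta)$, and Lemma \ref{knots} applies to $C_m$. Fix a positive integer $s$ divisible by all these $m$, and by $k!$ for every block size $k$ of $J$ or $K$. If $m\nmid n$, then $\zeta^n-1$ divides $m$. Thus, for every $n$, one of the two cases of Lemma \ref{knots} holds for $C_m$.

Let $K'$ be the connected sum of $K_0$ with one copy of $K(C_m,k,s)$ for each summand $\Q[t]/(\Phi_m^k)$ in the primary decomposition of $A_K\otimes\Q$. Define $J'$ from $J$ in the same way. These knots have the required rational Alexander modules. By Lemma \ref{knots}, the contribution of the summands with a given $m$ to $H_1(M_n)$ depends only on their number and on the sum of their sizes $k$. By (a) and (b), these are the same for $J'$ and $K'$.
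\end{proof}

For instance, the partitions $4=2+2=3+1$ give two knots with Alexander polynomial $\Phi_6^4$ and isomorphic homology in every cyclic branched cover. Their second Alexander polynomials are $\Phi_6^2$ and $\Phi_6$. The following two examples show the limits of what finitely many covers can detect.

\begin{eg}\label{lower}
Let $p\ge5$ be a prime. Let $K$ be the trefoil, so that $A_K=\Lambda/(\Phi_6(t))$, and let $J$ be a knot with $A_J=\Lambda/(\Phi_6(t^p))$. If $p\nmid n$, then $t\mapsto t^p$ is an automorphism of $\Lambda/(t^n-1)$, so $H_1(M_n(J))\cong H_1(M_n(K))$. For $n=p$ both groups vanish. Hence the groups agree for all $n<2p$, although $\Delta_J\ne\Delta_K$ and both degrees are at most $2p$. Taking for $p$ the largest prime up to $g$, we see that the bound in Theorem \ref{main} cannot be smaller than $(2-o(1))g$.
\end{eg}

\begin{eg}\label{infinite}
Let $C=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, and let $N$ be arbitrary. Let $s\ne0$ be an even integer divisible by $\det(C^n-1)$ for all $n\le N$. By Lemma \ref{knots}, the knots $K(C,2,s)$ and $K(C,1,s)\#K(C,1,s)$ have isomorphic groups $H_1(M_n)$ for all $n\le N$. Both have Alexander polynomial $(t^2-3t+1)^2$, but their Jordan blocks differ.
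\end{eg}

The best bound in Theorem \ref{main} therefore lies between $(2-o(1))g$ and $g^{4+o(1)}$. Our exponent arises because the saving $\sqrt N$ in Lemma \ref{gcd} has to pay for two factors of $d$, one from Lemma \ref{detect} and one from \eqref{local}. Even without the second factor, the method would give only a roughly quadratic bound, so a linear bound would require a further idea.

\end{document}
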